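\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hspace{\stretch{1}}$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\cK}{\mathcal K}
\newcommand{\fk}{\mathfrak k}
\newcommand{\hk}{\hat{\mathfrak k}}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbf E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Universality of Jump-Diffusion Quantum Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jump-diffusion stochastic master equations have been derived from repeated quantum measurements for particular interactions and particular detectors. We prove that they are the only possible limits. Our sole assumption is that the averaged evolution converges to a non-explosive Lindblad semigroup, on any separable Hilbert space and with possibly unbounded coefficients. Then, whatever the probes, the interactions and the measurements, every subsequence of the discrete trajectories has a further subsequence whose finite-dimensional distributions converge to those of a jump-diffusion trajectory. The limits are described by a Gaussian part and a L\'evy measure, and all of them occur. Convergence holds in the Skorokhod topology in finite dimension, and in any dimension under the usual scaling of the interaction. We also prove existence and uniqueness for the limit equation under a domain condition.
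\end{abstract}

\section{Introduction}

When an open quantum system is monitored through its environment, its state conditioned on the record is a random process, called a quantum trajectory. The mean of this process obeys a Lindblad master equation $\dot\rho=\mathcal L(\rho)$. Two models, which go back to Davies \cite{Da76} and Belavkin \cite{Be}, dominate the applications.
\begin{enumerate}
\item Homodyne detection involves a Brownian motion $B$:
$$d\rho_t=\mathcal L(\rho_t)dt+\big(C\rho_t+\rho_tC^*-\Tr[(C+C^*)\rho_t]\rho_t\big)dB_t.$$
\item Photon counting involves a counting process $N$ with rate $\Tr\mathcal J(\rho_{t-})$:
$$d\rho_t=\mathcal L(\rho_t)dt+\Big(\frac{\mathcal J(\rho_{t-})}{\Tr\mathcal J(\rho_{t-})}-\rho_{t-}\Big)\big(dN_t-\Tr\mathcal J(\rho_{t-})dt\big).$$
\end{enumerate}

The most concrete justification of such equations replaces the environment by a chain of probes. Each probe interacts with the system for a time $1/n$ and is then measured. Pellegrini \cite{Pe} proved that the resulting Markov chains converge to jump-diffusions when the spaces are finite-dimensional, the measured observable is fixed, and the interaction has the scaling of Attal and Pautrat \cite{AP}. Related derivations treat thermal probes \cite{APe} and diffusive limits \cite{BBB}. Kolokoltsov \cite{K26} recently extended the derivation to infinite dimension, working mainly with bounded coupling operators.

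These results leave two questions. Could other probes and other detectors produce another kind of limit? Does the derivation extend to unbounded couplings, such as those of a cavity mode or a particle? We answer both with one statement (Theorem \ref{main}).

\begin{quote}\emph{The averaged evolutions of a sequence of repeated measurement schemes converge to a non-explosive Lindblad semigroup if and only if the trajectories are relatively compact in the sense of finite-dimensional distributions and all their limit points are jump-diffusion trajectories of that semigroup.}\end{quote}

The statement assumes no expansion of the interaction, no moment bound and no property of the detectors. In particular, known limit theorems for master equations become limit theorems for conditional states, along subsequences.

Several earlier results are close to ours. Holevo \cite{H89} and Barchielli, Holevo and Lupieri \cite{BHL} obtained limit theorems and a L\'evy--Khintchine formula for instruments with bounded generators. Barchielli and Holevo \cite{BH} constructed the corresponding jump-diffusion equations with bounded coefficients. Convergence of instruments concerns a chosen summary of the record, and does not by itself determine the limit of the state conditioned on the whole record. Bouten and van Handel \cite{BvH} proved convergence of repeated interactions with unbounded coefficients, at the level of the unitary evolutions. Diffusive equations with unbounded coefficients are studied in \cite{H96,MR} for pure states and in \cite{K25} for mixed states.

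Our proof combines three ideas. The first is continuity of the Stinespring dilation \cite{Sh}, which we apply to short blocks of probes. It forces the joint state of system and probes to be close to a Fock space vector. The second, borrowed from Le Cam's theory of experiments \cite{LC}, is to replace each outcome by a matrix of likelihoods. This makes the set of detectors compact, and the unbounded operators play no role in that step. The third is an estimate at stopping times which derives tightness from non-explosion and the scaling, without a Lyapunov function.

The rest of Section 1 describes the discrete model and the asymptotic assumptions. Section 2 determines the limits of detectors and solves the limit equations. Section 3 proves convergence and states the final theorem.

\subsection{Repeated Measurements with Arbitrary Probes}

Hilbert spaces are separable, scalar products are antilinear on the left, and identity factors are omitted. Sets of states carry the trace norm $\|\cdot\|_1$.

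A \emph{detector} on a Hilbert space $\cK$ is a positive operator valued measure $M$ of total mass $1$ on a standard Borel space. Let $\mu$ be a probability dominating $M$. For $\eta,\xi\in\cK$, let $[\eta,\xi]\in L^1(\mu)$ be the density of $\la\eta,M(\cdot)\xi\ra$. It satisfies $|[\eta,\xi]|^2\le[\eta,\eta][\xi,\xi]$. For a trace class operator $X$ on $\cH\otimes\cK$, let $D(X)$ be the density of the trace class valued measure $\Tr_{\cK}[XM(\cdot)]$. We write $D(\Psi)$ for $D(|\Psi\ra\la\Psi|)$. Then
\begin{equation}\label{Dform}
D\Big(\sum_j\psi_j\otimes\xi_j\Big)=\sum_{i,j}[\xi_i,\xi_j]\,|\psi_j\ra\la\psi_i|.
\end{equation}
Since $D$ is positive and $\int\Tr D(X)\,d\mu=\Tr X$, we also have
\begin{equation}\label{contr}
\int\|D(\Psi)-D(\Psi')\|_1\,d\mu\le(\|\Psi\|+\|\Psi'\|)\,\|\Psi-\Psi'\|.
\end{equation}

A \emph{scheme} on the system space $\tH$ consists of an isometry $V_n:\tH\to\tH\otimes\cK_n$ and a detector $M_n$ on $\cK_n$. Every instrument has this form \cite{Oz}, so mixed probes and inefficient detection are included. Let $V_{n,k}:\tH\to\tH\otimes\cK_n^{\otimes k}$ be the result of $k$ successive interactions. For an initial state $\rho$, the product detector gives
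$$\sigma^n_k=D(V_{n,k}\,\rho\,V_{n,k}^*),\qquad \rho^n_k=\sigma^n_k/\Tr\sigma^n_k.$$
Under the product reference probability $\mathbb Q_n$, the process $\Tr\sigma^n_k$ is a martingale of mean one. It is the density process of the physical probability $\mathbb P_n$. Under $\mathbb P_n$, the \emph{discrete trajectory} $(\rho^n_k)$ is a Markov chain whose law does not depend on the reference probability. Its mean is $\Phi_n^k(\rho)$, where $\Phi_n(\rho)=\Tr_{\cK_n}V_n\rho V_n^*$.

We say that $\rho^n$ converges to $(\rho_t)$ \emph{in finite-dimensional distributions} if $(\rho^n_{k_{n,i}})_{i\le q}$ converges in law to $(\rho_{t_i})_{i\le q}$ whenever $k_{n,i}/n\to t_i$.

\begin{clm}\label{girs}
Let $(\sigma_t)$ be an adapted process of positive operators whose trace is a $\mathbb Q$-martingale of mean one, and let $\mathbb P$ have this density process. If $\sigma^n$ under $\mathbb Q_n$ converges in finite-dimensional distributions to $\sigma$ under $\mathbb Q$, then $\rho^n$ under $\mathbb P_n$ converges in the same sense to $\sigma/\Tr\sigma$ under $\mathbb P$.
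\end{clm}

Indeed, for bounded continuous $F$ one integrates $\Tr s_{q+1}\cdot F(s_1/\Tr s_1,\dots,s_q/\Tr s_q)$, where $s_{q+1}$ is taken at a later time. This function is almost surely continuous at the limit, because a nonnegative martingale is absorbed at zero. The traces are uniformly integrable, because they converge in law and their mean is preserved.

\subsection{Master Equations with Unbounded Coefficients}

Let $\cH$ be a closed subspace of $\tH$, usually $\tH$ itself. Let $\fk$ have an orthonormal basis $(e_j)$ with $m\le\infty$ elements, indexed from $1$. Let $\fk_0$ be the linear span of this basis, and put $\hk=\mathbb Ce_0\oplus\fk$.

A \emph{Lindblad pair} $(G,L)$ consists of the generator $G$ of a strongly continuous contraction semigroup on $\cH$ and of a linear map $L\psi=\sum_jL_j\psi\otimes e_j$ from $\Dom G$ to $\cH\otimes\fk$, such that
\begin{equation}\label{diss}
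\|L\psi\|^2=-2\re\la\psi,G\psi\ra.
\end{equation}
Formally $\mathcal L(\rho)=G\rho+\rho G^*+\sum_jL_j\rho L_j^*$. We put $L_0=1$.

We recall the minimal solution of this master equation \cite{Da77,SHW}. Let
$$\Gamma_{s,t}=\bigoplus_{r\ge0}L^2\big(\{s<t_1<\dots<t_r<t\};\fk^{\otimes r}\big)$$
be the Fock space, with vacuum $\Omega$, and write $\Gamma_t=\Gamma_{0,t}$. Then $\Gamma_t=\Gamma_s\otimes\Gamma_{s,t}$, and $\Gamma_s\subset\Gamma_t$ by tensoring with $\Omega$. The exponential vectors $e(f)=(f(t_1)\otimes\dots\otimes f(t_r))_{r\ge0}$, for $\fk_0$-valued step functions $f$, form a total set.

By (\ref{diss}), the map $(B\psi)(s)=Le^{sG}\psi$ extends to a contraction from $\cH$ to $L^2(\mathbb R_+;\cH\otimes\fk)$. With $t_0=0$ and $F^0=\psi$, define
$$F^{r+1}(t_1,\dots,t_{r+1})=\big(BF^r(t_1,\dots,t_r)\big)(t_{r+1}-t_r),\qquad
\V_t\psi=\bigoplus_{r\ge0}e^{(t-t_r)G}F^r\mathbf 1_{t_r\le t}.$$
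The maps $\V_t:\cH\to\cH\otimes\Gamma_t$ are contractions. They are strongly continuous in $t$, and $\V_{s+t}$ is $\V_s$ followed by $\V_t$ with values in $\cH\otimes\Gamma_{s,s+t}$. The minimal semigroup is $\mathcal T_t(\rho)=\Tr_{\Gamma_t}\V_t\rho\V_t^*$.

The pair is \emph{conservative}, or non-explosive, if $\mathcal T_t$ preserves the trace, that is, if every $\V_t$ is an isometry. This is automatic for bounded $G$; see \cite{CF} for general criteria. \emph{From now on $(G,L)$ is a conservative Lindblad pair.}

As in \cite{AP}, given $h>0$, we embed $\hk$ in $\Gamma_h$ by $e_0\mapsto\Omega$ and $e_j\mapsto h^{-1/2}\mathbf 1_{[0,h]}e_j$. Then $\hk^{\otimes l}\subset\Gamma_{lh}$, and we denote by $\Pi_{h,l}$ the projection onto this subspace. It averages over products of distinct time cells. Hence $\Pi_{h_n,l_n}\Psi\to\Psi$ for $\Psi\in\Gamma_t$ whenever $h_n\to0$ and $l_nh_n\to t$.

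\subsection{Asymptotic Assumptions}

Our main assumption concerns only the mean evolution.

\medskip\noindent\textbf{(M)} For every state $\rho$ on $\cH$ and every $t\ge0$, $\Phi_n^{k_n}(\rho)\to\mathcal T_t(\rho)$ whenever $k_n/n\to t$.

\medskip\noindent The second assumption is the scaling of \cite{AP,Pe}, required only on a core.

\medskip\noindent\textbf{(S)} $\tH=\cH$, $\cK_n=\hk$ and $V_n\psi=A_n\psi\otimes e_0+n^{-1/2}L^{(n)}\psi$ with $L^{(n)}\psi\in\cH\otimes\fk$. For all $\psi$ in a core $\mathcal C$ of $G$, we have $G_n\psi:=n(A_n-1)\psi\to G\psi$ and $L^{(n)}\psi\to L\psi$.

\medskip The next proposition is a variant of the main result of \cite{BvH}. We shall reuse its proof.

\begin{pr}\label{prS}
Under (S), $V_{n,k_n}\psi\to\V_t\psi$ for all $\psi\in\cH$ whenever $k_n/n\to t$. In particular (S) implies (M).
\end{pr}

\begin{pf} Since $V_n$ is an isometry,
\begin{equation}\label{dissn}
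\|L^{(n)}\phi\|^2=n(\|\phi\|^2-\|A_n\phi\|^2)\le2\|\phi\|\,\|G_n\phi\|.
\end{equation}
So $(B_n\psi)(s)=L^{(n)}A_n^{[ns]}\psi$, extended by zero for $s<0$, defines a contraction into $L^2$. By Trotter's theorem \cite[Theorem 1.6.5]{EK}, $A_n^{[ns]}\to e^{sG}$ strongly, locally uniformly in $s$.

Let $\psi\in\mathcal C$, $\phi_n=A_n^{[ns]}\psi$ and $\phi=e^{sG}\psi$. Then $\phi_n\to\phi$ and $G_n\phi_n=A_n^{[ns]}G_n\psi\to G\phi$. Take $\chi\in\mathcal C$ close to $\phi$ in graph norm, and apply (\ref{dissn}) to $\phi_n-\chi$ and (\ref{diss}) to $\phi-\chi$. This gives $L^{(n)}\phi_n\to L\phi$, boundedly in $s$. By density, $B_n\to B$ strongly on bounded time intervals.

The $r$-particle component of $V_{n,k}\psi$ is $A_n^{k-\lceil nt_r\rceil}F_n^r\mathbf 1_{t_r\le k/n}$, where $F^0_n=\psi$ and
$$F_n^{r+1}(t_1,\dots,t_{r+1})=\big(B_nF^r_n(t_1,\dots,t_r)\big)\big(t_{r+1}-\lceil nt_r\rceil/n\big).$$
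By induction and continuity of translations, $F^r_n\to F^r$ in $L^2$ on bounded time intervals. Thus each component of $V_{n,k_n}\psi$ converges to that of $\V_t\psi$. Both vectors have norm $\|\psi\|$, so the convergence is strong.
\end{pf}

We now show that (M) alone forces a similar structure on blocks of probes. Adding an idle tensor factor to the probes does not change the trajectories, so here we may suppose $\dim\cK_n=\infty$. The following lemma is a form of a theorem of Shirokov \cite{Sh}.

\begin{lem}\label{uhl}
Let $W_n:\cH\to\tH\otimes\cK_n$ and $W:\cH\to\tH\otimes\cK$ be isometries, with $\dim\cK_n=\infty$. Suppose that $\Tr_{\cK_n}W_n\rho W_n^*\to\Tr_{\cK}W\rho W^*$ for every state $\rho$. Then there are isometries $J_n:\cK\to\cK_n$ such that $W_n-J_nW\to0$ strongly.
\end{lem}

\begin{pf} Let $(\phi_i)$ be an orthonormal basis of $\cH$, and let $\xi=\sum_i\sqrt{p_i}\,\phi_i\otimes\phi_i$ be a unit vector with all $p_i>0$. The vectors $W_n\xi$ and $W\xi$ purify states $\omega_n$ and $\omega$ on $\tH\otimes\cH$. By polarisation and density, $\omega_n\to\omega$. By Uhlmann's theorem \cite{Uh}, the supremum of $\re\la W_n\xi,JW\xi\ra$ over contractions $J$ is $\|\sqrt{\omega_n}\sqrt\omega\|_1$, which tends to $1$. Isometries into $\cK_n$ are weakly dense among contractions. So there are isometries $J_n$ with $\sum_ip_i\|(W_n-J_nW)\phi_i\|^2\to0$.
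\end{pf}

\begin{df}\label{approx}
Let $h_n\to0$, and let $J_n$ be isometries from $\hk$ into spaces $\cK'_n$. Vectors $\Psi^n\in\tH\otimes(\cK_n')^{\otimes l_n}$ \emph{approximate} $\Psi\in\cH\otimes\Gamma_t$ if $l_nh_n\to t$ and $\|\Psi^n-J_n^{\otimes l_n}\Pi_{h_n,l_n}\Psi\|\to0$.
\end{df}

\begin{pr}\label{prM}
Under (M), there are numbers $h_n\to0$, integers $b_n\sim nh_n$ and isometries $J_n:\hk\to\cK_n^{\otimes b_n}$ such that $V_{n,l_nb_n}\psi$ approximates $\V_t\psi$ for all $\psi\in\cH$ whenever $l_nh_n\to t$.
\end{pr}

\begin{pf} Fix an integer $p$ and put $b=[n/p]$. Lemma \ref{uhl} gives isometries $J_{n,p}:\Gamma_{1/p}\to\cK_n^{\otimes b}$ such that $V_{n,b}-J_{n,p}\V_{1/p}\to0$ strongly on $\cH$. These operators are uniformly bounded, so the convergence also holds on $\cH\otimes\Gamma_s$. By induction on $l$,
$$\|V_{n,lb}\psi-J_{n,p}^{\otimes l}\V_{l/p}\psi\|\to0\qquad\text{for all fixed }p,\ l,\ \psi.$$
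Choose $p_n\to\infty$, with $p_n=o(n)$, so slowly that this convergence holds for $p=p_n$ uniformly over $l\le p_n^2$ and over the first $p_n$ vectors of a basis of $\cH$. Put $h_n=1/p_n$ and $b_n=[n/p_n]$, and let $J_n$ be the restriction of $J_{n,p_n}$ to $\hk$. The result follows because $\V_{l_nh_n}\psi$ and $\Pi_{h_n,l_n}\V_t\psi$ both tend to $\V_t\psi$.
\end{pf}

Under (S), Proposition \ref{prS} gives the same conclusion with $h_n=1/n$, $b_n=1$ and $J_n=1$.

\section{General Jump-Diffusion Models of Measurement}

\subsection{Limit Detectors}

Fix weights $w_j>0$, $j\ge1$, with sum $1$. Let $\mathbb K$ be the set of positive semidefinite matrices $K=(K_{ij})_{i,j\ge0}$ such that
$$K_{00}+\sum_{j\ge1}w_jK_{jj}\le1.$$
It is compact and metrisable for entrywise convergence. Put $o=|e_0\ra\la e_0|$. The sets $\{K_{00}>1-\varepsilon\}$ form a neighbourhood base of $o$. More precisely, for fixed $i,j\ge1$,
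\begin{equation}\label{orders}
K_{ij}=O(1-K_{00}),\qquad K_{0j}=O(\sqrt{1-K_{00}}).
\end{equation}
For finitely supported vectors we write $K_{fg}=\la f,Kg\ra$ and $K_{0f}=\la e_0,Kf\ra$. We put $\hat f=e_0+f$ for $f\in\fk_0$.

\begin{df}
\emph{Characteristics} $(c,\nu)$ consist of a sequence $(c_a)$ in $\fk$ and a measure $\nu$ on $\mathbb K\setminus\{o\}$ such that $\gamma:=\int(1-K_{00})\,d\nu<\infty$ and, for all $f\in\fk_0$,
\begin{equation}\label{char}
\la f,\Lambda f\ra:=\|f\|^2-\sum_a|\la c_a,f\ra|^2-\int K_{ff}\,\nu(dK)\ge0.
\end{equation}
\end{df}

The positive operator $\Lambda$ describes the part of the emission which is not detected at all.

On their canonical space, with probability $\mathbb Q$ and filtration $(\mathcal F_t)$, take independent Brownian motions $W_a$ and a Poisson measure $N$ of intensity $\nu(dK)dt$. Let $\widetilde N$ be the compensated measure. By (\ref{orders}), the entries of
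$$Z(t)=t(1-o)+\sum_a\big(|c_a\ra\la e_0|+|e_0\ra\la c_a|\big)W_a(t)+\int_0^t\!\!\int(K-o)\,\widetilde N(dK,ds)$$
are L\'evy processes with bounded jumps. For step functions $f,g$, let $\mathcal E_t(f,g)$ be the Dol\'eans exponential of $\int_0^t\la\hat f(s),dZ(s)\hat g(s)\ra$.

\begin{pr}\label{limdet}
There is a unique detector on $\Gamma_t$, with outcomes in $\mathcal F_t$ and dominated by $\mathbb Q$, such that $[e(f),e(g)]_t=\mathcal E_t(f,g)$. It is the product of the analogous detectors on $\Gamma_s$ and $\Gamma_{s,t}$. Moreover $[\Omega,\Omega]_t\le e^{\gamma t}$.
\end{pr}

\begin{pf} We have $\E\,\mathcal E_t(f,g)=\la e(f),e(g)\ra$, and $\mathcal E$ is multiplicative over time intervals. By density and the Cauchy--Schwarz inequality, it suffices to show that the kernel $\mathcal E_t(f,g)$ is positive semidefinite for constant $f,g$. If $\nu$ is finite, the exponential formula gives
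$$\mathcal E_t(f,g)=\overline{\beta(f)}\,\beta(g)\,e^{t\la f,\Lambda g\ra}\prod_KK_{\hat f\hat g},$$
where the product is over the atoms of $N$ up to time $t$, and
$$\log\beta(g)=\sum_a\Big(\la c_a,g\ra W_a(t)-\frac t2\la c_a,g\ra^2\Big)-t\int\Big(K_{0g}+\frac{K_{00}-1}2\Big)d\nu.$$
Each factor is a positive semidefinite kernel, and so is their product, by Schur's theorem. Taking $f=g=0$ gives the stated bound. In general, restrict $\nu$ to $\{K_{00}\le1-\varepsilon\}$ and let $\varepsilon\to0$. The exponentials converge in probability.
\end{pf}

We denote by $D_t$ the map $D$ of this detector. Our next task is to show that these detectors are the only limits.

Let $h_n$ and $J_n$ be as in Definition \ref{approx}, and let $M'_n$ be any detector on $\cK'_n$. Put $\epsilon_0=J_ne_0$ and $\epsilon_j=\sqrt{h_n}J_ne_j$ for $j\ge1$. Take any probability $\mu_n'$ dominating $M_n'$, and set
$$\lambda_n=\la\epsilon_0,M'_n\epsilon_0\ra+\sum_{j\ge1}w_j\la\epsilon_j,M'_n\epsilon_j\ra+h_n^2\mu'_n.$$
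This measure dominates $M_n'$ and has mass $z_n=1+h_n+h_n^2$. We use $\lambda_n/z_n$ as the reference probability. The densities of the measures $\la\epsilon_i,M'_n\epsilon_j\ra$ with respect to $\lambda_n$ form a matrix $K(x)\in\mathbb K$, and $[\epsilon_i,\epsilon_j]=z_nK_{ij}$.

The \emph{profile} of $M'_n$ is the image $\nu_n$ of $\lambda_n/h_n$ under $x\mapsto K(x)$. By construction,
\begin{equation}\label{mom}
\int(1-K_{00})\,d\nu_n=1+h_n,\qquad\int K_{ff}\,d\nu_n=\|f\|^2\quad(f\in\fk_0).
\end{equation}
We write $\nu_n\to(c,\nu)$ if $\int\varphi\,d\nu_n\to\int\varphi\,d\nu$ for all continuous $\varphi$ vanishing near $o$, and if for all $f\in\fk_0$
\begin{equation}\label{gauss}
\int(\re K_{0f})^2d\nu_n\to\sum_a(\re\la c_a,f\ra)^2+\int(\re K_{0f})^2d\nu.
\end{equation}

\begin{pr}\label{array}
\begin{enumerate}
\item Every subsequence of $(\nu_n)$ has a further subsequence which converges to some characteristics.
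\item Suppose that $\nu_n\to(c,\nu)$ and that $\Psi^n_i$ approximates $\Psi_i\in\cH\otimes\Gamma_{t_i}$ for $i\le q$. Then, under the reference probabilities, $(D(\Psi^n_i))_{i\le q}$ converges in law to $(D_{t_i}(\Psi_i))_{i\le q}$.
\end{enumerate}
\end{pr}

\begin{pf} 1. By (\ref{mom}), the measures $(1-K_{00})\nu_n$ converge weakly on $\mathbb K$ along a subsequence. Dividing the limit by $1-K_{00}$ away from $o$ defines $\nu$, with $\gamma\le1$. For continuous $\varphi\ge0$ we have $\int\varphi\,d\nu\le\liminf\int\varphi\,d\nu_n$.

Since $|K_{0f}|^2\le K_{ff}$, a diagonal extraction makes the left side of (\ref{gauss}) converge for all $f\in\fk_0$. Write its limit as $\kappa(f)+\int(\re K_{0f})^2d\nu$. Then $\kappa$ is a nonnegative real quadratic form. Taking $\varphi=K_{ff}-|K_{0f}|^2$ in the preceding inequality gives
$$\kappa(f)+\kappa(\ii f)+\int K_{ff}\,d\nu\le\|f\|^2.$$
So $\kappa$ is bounded, and it can be written $\kappa(f)=\sum_a(\re\la c_a,f\ra)^2$. The last inequality is then (\ref{char}).

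2. Let $x_1,x_2,\dots$ be the outcomes, which are independent under the reference probability. Put
$$\xi_l=z_nK(x_l)-o,\qquad Z^n(t)=\sum_{l\le t/h_n}\xi_l.$$
Consider finitely many entries. These entries of $\xi_l$ are uniformly bounded, and $\E\xi_l=h_n(1-o)$. The law of $K(x_l)$ is $h_n\nu_n/z_n$, and the difference between $\xi_l$ and $K-o$ is $O(h_n)$. So this difference affects neither the limit jump measure nor the limit second moments.

The jump measures converge to that of $Z$ by assumption. For the second moments, products of two entries of type $(0,j)$ or $(j,0)$, $j\ge1$, are treated by (\ref{gauss}) and polarisation. By (\ref{orders}), every other product of two entries of $K-o$ is $1-K_{00}$ times a continuous function vanishing at $o$. Its integral therefore converges to its integral against $\nu$. By the limit theorem for triangular arrays \cite[Chapter VII]{JS}, these entries of $Z^n$ converge in law to those of $Z$ in the Skorokhod topology.

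Let $f_l$ denote the average of a step function $f$ on the $l$-th cell. Then
$$\big[J_n^{\otimes k}\Pi_{h_n,k}e(f),\,J_n^{\otimes k}\Pi_{h_n,k}e(g)\big]=\prod_{l\le k}\big(1+\la\hat f_l,\xi_l\,\hat g_l\ra\big).$$
On each interval where $f$ and $g$ are constant, this product solves a linear equation driven by $Z^n$. The remaining factors are finitely many, and tend to $1$ in probability. The process $Z^n$ is a martingale with uniformly bounded variance plus a uniformly bounded drift, on each bounded time interval. The stability theorem of Kurtz and Protter \cite[Theorem 5.4]{KP} thus applies. The products converge in law to $\mathcal E_t(f,g)$ when $kh_n\to t$, jointly for finitely many triples $(f,g,t)$.

By (\ref{Dform}), this proves the assertion when each $\Psi_i$ is a finite sum of vectors $\psi\otimes e(f)$ and $\Psi_i^n$ is exactly its projected image. Such sums are dense, and (\ref{contr}) bounds the error in $L^1$ uniformly in $n$. The general case follows.
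\end{pf}

\subsection{Solutions of the Stochastic Master Equation}

\begin{df}
Let $\rho$ be a state on $\cH$, and put $\sigma_t=D_t(\V_t\rho\V_t^*)$. The \emph{jump-diffusion trajectory} with characteristics $(c,\nu)$ is the process $\rho_t=\sigma_t/\Tr\sigma_t$, under the probability $\mathbb P$ whose density on $\mathcal F_t$ is $\Tr\sigma_t$.
\end{df}

The process $\Tr\sigma_t$ is a $\mathbb Q$-martingale because the $\V_t$ are isometries and the detector factorises. The mean of $\rho_t$ is $\mathcal T_t(\rho)$. Sampled with step $h$, it is the discrete trajectory of the scheme formed by $\V_h$ and the detector on $\Gamma_h$.

For $\Psi\in\cH\otimes\Gamma_s$ and $s\le t$ we have $D_t(\Psi)=D_s(\Psi)[\Omega,\Omega]_{s,t}$. The last factor tends to $1$ in $L^1$ as $t-s\to0$. With (\ref{contr}), this shows that $\sigma$ is continuous in $L^1$. We take a predictable version.

We now justify the name. Put
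$$C_a=\sum_{j\ge1}\la c_a,e_j\ra L_j,\qquad\mathcal J_K(\rho)=\sum_{i,j\ge0}K_{ij}L_j\rho L_i^*.$$
The linear stochastic master equation is
\begin{equation}\label{lin}
d\sigma_t=\mathcal L(\sigma_t)dt+\sum_a(C_a\sigma_t+\sigma_tC_a^*)dW_a(t)+\int\big(\mathcal J_K(\sigma_{t-})-\sigma_{t-}\big)\widetilde N(dK,dt).
\end{equation}
Let $\mathcal D^*$ be the set of $u\in\Dom G^*\cap\bigcap_j\Dom L_j^*$ such that $\sum_j\|L_j^*u\|^2<\infty$. A \emph{solution} of (\ref{lin}) is a predictable process of positive trace class operators whose trace is a martingale, and such that for all $u,v\in\mathcal D^*$ and all $t$, almost surely,
\begin{equation}\label{weak}
\la u,\sigma_tv\ra=\la u,\rho v\ra+\int_0^t\big(\la G^*u,\sigma_sv\ra+\la u,\sigma_sG^*v\ra\big)ds+\sum_{i,j\ge0}\int_0^t\la L_j^*u,\sigma_sL_i^*v\ra\,dZ_{ij}(s).
\end{equation}
If $m=\infty$, the series means the limit in probability of its square partial sums.

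In finite dimension, It\^o's formula and Girsanov's theorem turn (\ref{lin}) into the familiar nonlinear equation (see \cite{BH}):
\begin{align}\label{nonlin}
d\rho_t={}&\mathcal L(\rho_t)dt+\sum_a\big(C_a\rho_t+\rho_tC_a^*-\Tr[(C_a+C_a^*)\rho_t]\rho_t\big)dB_a(t)\nonumber\\
&+\int\Big(\frac{\mathcal J_K(\rho_{t-})}{\Tr\mathcal J_K(\rho_{t-})}-\rho_{t-}\Big)\big(N(dK,dt)-\Tr\mathcal J_K(\rho_{t-})\,\nu(dK)dt\big).
\end{align}
Here, under $\mathbb P$, the $B_a$ are independent Brownian motions and the last bracket is a compensated jump measure.

We first construct a scheme which converges to the given trajectory.

\begin{pr}\label{cayley}
For any characteristics there are schemes satisfying (S), defined on the space of $(W,N)$, such that $\sigma^n_{k_n}\to\sigma_t$ in $L^1(\mathbb Q)$ whenever $k_n/n\to t$.
\end{pr}

\begin{pf} Use the Cayley transform: put $R_n=(1-G/2n)^{-1}$, $A_n=(1+G/2n)R_n$ and $L^{(n)}=LR_n$. Applying (\ref{diss}) to $R_n\psi$ shows that $V_n$ is an isometry. We have $G_n=GR_n$, and $R_n\to1$ strongly on $\Dom G$ with its graph norm. So (S) holds with $\mathcal C=\Dom G$.

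Let $M_n$ be the compression to $\hk\subset\Gamma_{1/n}$ of the detector of Proposition \ref{limdet}. Then $\sigma^n_k=D_{k/n}(V_{n,k}\rho V_{n,k}^*)$. We conclude by Proposition \ref{prS} and (\ref{contr}), as for the continuity of $\sigma$.
\end{pf}

\begin{thm}\label{wp}
For all characteristics and all initial states, $\sigma_t=D_t(\V_t\rho\V_t^*)$ is a solution of (\ref{lin}). It is the only solution, up to modification, if $m<\infty$, $\mathcal D^*=\Dom G^*$ and, for some constant $C$,
\begin{equation}\label{dual}
\sum_{j\ge1}\|L_j^*u\|^2\le C\|u\|(\|u\|+\|G^*u\|),\qquad u\in\Dom G^*.
\end{equation}
\end{thm}

\begin{pf} \emph{Existence.} We use the scheme of Proposition \ref{cayley}. For $u\in\mathcal D^*$, put $u_0=u+R_n^*G^*u/n$ and $u_j=R_n^*L_j^*u$ for $j\ge1$, and likewise for $v$. On the cell $[k/n,(k+1)/n]$, let $\epsilon_0$ be the vacuum, let $\epsilon_j$ be the one-particle vector constantly equal to $e_j$, and put $\Xi^k_{ij}=[\epsilon_i,\epsilon_j]$. By (\ref{Dform}),
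$$\la u,\sigma^n_{k+1}v\ra-\la u,\sigma^n_kv\ra=\big(\la u_0,\sigma_k^nv_0\ra-\la u,\sigma_k^nv\ra\big)+\sum_{i,j\ge0}(\Xi^k_{ij}-o_{ij})\la u_j,\sigma^n_kv_i\ra.$$
Sum over $k<[nt]$. The first terms converge in $L^1$ to the Lebesgue integral in (\ref{weak}). For the other terms we may stop when $\Tr\sigma^n_k$ exceeds a large constant, by Doob's inequality.

For constant $f,g$, the difference $\mathcal E_h(f,g)-1-Z_{\hat f\hat g}(h)$ equals $\int_0^h(\mathcal E_{s-}-1)\,dZ_{\hat f\hat g}(s)$, which is $O(h)$ in $L^2$. Take $f=e^{\ii\alpha}e_i$ and $g=e^{\ii\alpha'}e_j$, and extract the Fourier coefficients of orders $0$ and $1$ in the phases. For all fixed $i,j\ge0$ we obtain
$$\Xi^k_{ij}-o_{ij}=Z_{ij}\big(\tfrac{k+1}n\big)-Z_{ij}\big(\tfrac kn\big)+r^k_{ij},\qquad\|r^k_{ij}\|_{L^2}=O(1/n).$$
Comparing means shows that $r^k_{ij}$ is centred, and it is independent of the past. The total contribution of these errors is thus $O(n^{-1/2})$ in $L^2$. The integrands $\la u_j,\sigma^n_{[ns]}v_i\ra$ converge in $L^1$ for each $s$, and their supremum is bounded in probability. So they converge in $L^2(ds)$ in probability, and the $(i,j)$ sum converges to the corresponding integral in (\ref{weak}).

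If $m=\infty$, it remains to control the tails. Put $\delta_p^2=\sum_{j>p}(\|L_j^*u\|^2+\|L_j^*v\|^2)$. The terms with $i=0$ and $j>p$ form a martingale. Since $|[\Omega,\eta]|^2\le e^{\gamma/n}[\eta,\eta]$ on a cell, its increments have variance $O(\delta_p^2/n)$. The terms with $j=0$ and $i>p$ are symmetric. Since $\E|[\eta,\xi]|\le\|\eta\|\|\xi\|$, the terms with $i,j\ge1$ and $\max(i,j)>p$ contribute $O(\delta_p/n)$ per step in $L^1$. The tails are therefore small in probability, uniformly in $n$.

\emph{Uniqueness.} We use two facts about deterministic master equations.

(a) Let $(G',L')$ be a conservative pair with $\mathcal D^*=\Dom G'^*$. Then a positive weak solution $\tau_t$ of its master equation, with constant trace, is given by the minimal semigroup. Indeed, with $u_s=e^{sG'^*}u$, variation of constants gives
$$\la u,\tau_tu\ra=\la u_t,\tau_0u_t\ra+\int_0^t\sum_{j\ge1}\la L_j'^*u_{t-s},\tau_sL_j'^*u_{t-s}\ra\,ds.$$
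By iteration, $\tau_t$ dominates every partial sum, over particle numbers, of the minimal solution. The traces agree, so the two solutions are equal.

(b) The minimal semigroup is unchanged if $L$ is composed with an isometry of $\fk$ into another space. It is also unchanged under the shift $(G,L)\mapsto(G-\la\beta|L-\frac12\|\beta\|^2,\,L+\beta)$, see \cite{SHW}. Under (\ref{diss}) and (\ref{dual}), this perturbation of $G$ and its adjoint have relative bound zero, so $\Dom G$ and $\Dom G^*$ are unchanged.

Let $\sigma'$ be a solution. Take a finitely supported real sequence $\theta$ and a real Borel function $\varphi$ vanishing near $o$. Put
$$\chi_t=\exp\Big(\ii\sum_a\theta_aW_a(t)+\ii\int_0^t\!\!\int\varphi\,dN\Big),\qquad C_\theta=\sum_a\theta_aC_a.$$
Apply It\^o's formula to $\chi_t\la u,\sigma'_tv\ra$. The local martingale part is dominated by a multiple of $1+\Tr\sigma'_t+\int_0^t\Tr\sigma'_sds$, so it is a martingale. Hence $\tau_t=\E[\chi_t\sigma'_t]$ satisfies, weakly,
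\begin{equation}\label{tilt}
\dot\tau=\mathcal L(\tau)+\ii(C_\theta\tau+\tau C_\theta^*)-\tfrac12|\theta|^2\tau+\int(e^{\ii\varphi}-1)\mathcal J_K(\tau)\,d\nu.
\end{equation}
We realise (\ref{tilt}) as a corner of a conservative master equation. By (\ref{char}), the map
$$\iota f=\big((\la c_a,f\ra)_a,\ K^{1/2}f,\ \Lambda^{1/2}f\big)\in\ell^2\oplus L^2(\nu;\hk)\oplus\fk$$
is an isometry. Put $\beta=(0,\mathbf 1_{\varphi\ne0}K^{1/2}e_0,0)$ and $U=1\oplus e^{\ii\varphi}\oplus1$. Let $(G^1,L^1)$ be $(G,\iota L)$ shifted by $\beta$. Let $(G^2,L^2)$ be $(G^1,UL^1)$ shifted by $(\ii\theta,0,0)$, so that $G^2=G^1+\ii C_\theta-\frac12|\theta|^2$. By (b), both pairs are conservative and have the formal generator $\mathcal L$.

Expanding $G^2\tau+\tau G^{1*}+\sum_jL_j^2\tau L_j^{1*}$ gives the right side of (\ref{tilt}). Therefore
$$\E\begin{pmatrix}\sigma'_t&\bar\chi_t\sigma'_t\\ \chi_t\sigma'_t&\sigma'_t\end{pmatrix}$$
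solves the master equation of the conservative pair $(G^1\oplus G^2,L^1\oplus L^2)$. It is positive and has constant trace. By (a), it is the same for $\sigma'$ and for $\sigma$.

Repeating the argument on successive intervals gives $\E[\chi_t(\sigma'_t-\sigma_t)]=0$ when $\theta$ and $\varphi$ are piecewise constant in time. These variables $\chi_t$ separate $L^1(\mathcal F_t)$, so $\sigma'_t=\sigma_t$ almost surely.
\end{pf}

\section{Convergence of the Discrete Trajectories}

We first treat finite-dimensional distributions, and then tightness. Stopping times refer to the filtration of the outcomes. A sequence of bounded stopping times $\tau_n$ is called \emph{confined} if
$$\inf_\pi\ \limsup_{n\to\infty}\ \Tr\big[(1-\pi)\,\E_{\mathbb P_n}\rho^n_{\tau_n}\big]=0,$$
where $\pi$ runs over the finite rank projections with range in $\cH$. Under (M), deterministic times $k_n$ with $k_n/n\to t$ are confined.

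\begin{lem}\label{small}
Assume (M). If $(\tau_n)$ is confined and $j_n=o(n)$ is deterministic, then $\E_{\mathbb P_n}\|\rho^n_{\tau_n+j_n}-\rho^n_{\tau_n}\|_1\to0$.
\end{lem}

\begin{pf} Apply Lemma \ref{uhl} with $\cK=\mathbb C$, using (M) at $t=0$. It gives unit vectors $\omega_n$ such that $V_{n,j_n}\phi-\phi\otimes\omega_n\to0$ for all $\phi\in\cH$. Fix $\pi$. The norm $\varepsilon_n$ of this difference on the range of $\pi$ tends to $0$.

Start the chain from any state $\varrho$ on $\tH$. By (\ref{contr}) and the spectral decomposition of $\varrho$,
$$\E_{\mathbb Q_n}\big\|\sigma^n_{j_n}-[\omega_n,\omega_n]\varrho\big\|_1\le2\varepsilon_n+4\sqrt{\Tr[(1-\pi)\varrho]}.$$
The quantity $\E_{\mathbb P_n}\|\rho^n_{j_n}-\varrho\|_1=\E_{\mathbb Q_n}\|\sigma^n_{j_n}-\Tr[\sigma^n_{j_n}]\varrho\|_1$ is at most twice this bound. The strong Markov property and Jensen's inequality conclude the proof.
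\end{pf}

\begin{pr}\label{fdd}
Assume (M), and let $h_n,b_n,J_n$ satisfy the conclusion of Proposition \ref{prM}. Suppose that the profiles of the block detectors $M_n^{\otimes b_n}$ converge to $(c,\nu)$. Then, for every initial state on $\cH$, $\rho^n$ converges in finite-dimensional distributions to the jump-diffusion trajectory with characteristics $(c,\nu)$.
\end{pr}

\begin{pf} Write $\rho=\sum_ip_i|\psi_i\ra\la\psi_i|$, so that $\sigma^n_{lb_n}=\sum_ip_iD(V_{n,lb_n}\psi_i)$. The tail of this series is small in $L^1$, uniformly in $n$. Proposition \ref{array} therefore gives joint convergence in law of the operators $\sigma^n_{l_nb_n}$ to $\sigma_t$ when $l_nh_n\to t$. Claim \ref{girs}, applied to the chain of blocks, gives the convergence of the states $\rho^n_{l_nb_n}$.

If $k_n/n\to t$, take $l_n=[k_n/b_n]$. Then $l_nh_n\to t$ and $k_n-l_nb_n=o(n)$. By Lemma \ref{small}, we may replace $l_nb_n$ by $k_n$.
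\end{pf}

In infinite dimension, the obstacle to tightness is that the state could leave every compact set at some random time. The next lemma excludes this.

\begin{lem}\label{conf}
Assume (S). For any detectors, any initial state and any $T$, every sequence of stopping times $\tau_n\le nT$ is confined.
\end{lem}

\begin{pf} Since $\E_{\mathbb P_n}\rho^n_{\tau_n}=\E_{\mathbb Q_n}\sigma^n_{\tau_n}$ is linear in $\rho$, we may take $\rho=|\psi\ra\la\psi|$. We drop the index $n$ where possible. Put $\bar k=[nT]$ and $\Psi_k=V_{n,k}\psi$.

Let $E_k=M^{\otimes k}(\tau=k)$. This positive operator acts on the first $k$ probes, and $\sum_{k\le\bar k}E_k=1$. On sequences $\Theta_k\in\cH\otimes\hk^{\otimes k}$, define a seminorm by
$$\|\Theta\|_\tau^2=\E_{\mathbb Q_n}\Tr D(\Theta_\tau)=\sum_{k\le\bar k}\|E_k^{1/2}\Theta_k\|^2.$$
We must make $\limsup_n\|(1-\pi)\Psi\|_\tau$ small.

\emph{Step 1: damping.} Let $\mathcal N$ count the excited probes. For $0<z<1$, put $\Psi^z_k=z^{\mathcal N}\Psi_k$ and $\varepsilon=1-\|\Psi^z_{\bar k}\|^2$. We claim that
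\begin{equation}\label{damp}
\|\Psi-\Psi^z\|_\tau\le2\sqrt\varepsilon.
\end{equation}
The sequence $\Psi^z$ evolves by the contraction $z^{\mathcal N}V_n$. So $\Tr D(\Psi^z_k)$ is a supermartingale, and $\|\Psi^z\|_\tau\le1$.

Let $Y_k$ be the isometry performing the interactions $k+1,\dots,\bar k$, and let $Y^z_k$ be its damped version. Both commute with $E_k$, and
$$Y_k(\Psi_k-\Psi_k^z)=(\Psi_{\bar k}-\Psi^z_{\bar k})-(Y_k-Y_k^z)\Psi^z_k.$$
Since $(1-x)^2\le1-x^2$ on $[0,1]$, we have
$$\sum_k\|E_k^{1/2}(\Psi_{\bar k}-\Psi^z_{\bar k})\|^2=\|(1-z^{\mathcal N})\Psi_{\bar k}\|^2\le\varepsilon.$$
For the same reason,
$$\sum_k\|(Y_k-Y^z_k)E_k^{1/2}\Psi^z_k\|^2\le\sum_k\big(\|E_k^{1/2}\Psi^z_k\|^2-\|E_k^{1/2}\Psi^z_{\bar k}\|^2\big)=\|\Psi^z\|_\tau^2-\|\Psi^z_{\bar k}\|^2\le\varepsilon.$$
This proves (\ref{damp}). By Proposition \ref{prS}, $\varepsilon\to1-\|z^{\mathcal N}\V_T\psi\|^2$ as $n\to\infty$. By conservativity, this limit tends to $0$ as $z\uparrow1$. It thus suffices to treat $\Psi^z$ for fixed $z$.

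\emph{Step 2: fixed particle number.} Let $F\in\cH\otimes\hk^{\otimes\bar k}$ have no vacuum component. Write $F=\sum_lF_l$, where $l$ is the last excited probe in $F_l$. Put $I_k(F)=\sum_{l\le k}A_n^{k-l}F_l$, with vacuum factors understood. Then
$$I_{k+1}(F)=A_nI_k(F)\otimes e_0+F_{k+1}.$$
The two terms are orthogonal in the last probe, so the cross terms vanish when the last outcome is integrated out. As $A_n$ is a contraction, the conditional mean increment of $\Tr D(I_k(F))$ is at most the conditional mean of $\Tr D(F_{k+1})$. Optional stopping gives
\begin{equation}\label{maxi}
\|I(F)\|_\tau\le\|F\|.
\end{equation}
We have $\Psi^z=\sum_rz^r\Psi^{(r)}$, where $\Psi^{(0)}_k=A_n^k\psi$ and $\Psi^{(r)}=I(F^r_n)$ for $r\ge1$. Here $F^r_n$ is the function from the proof of Proposition \ref{prS}, cut off at time $\bar k/n$. Since $\|F^r_n\|\le1$, the tail of the series is uniformly small.

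The term $r=0$ converges uniformly to the compact orbit $\{e^{sG}\psi:s\le T\}$, so it is small outside a suitable finite-dimensional subspace. For fixed $r\ge1$, the functions $F^r_n$ converge in $L^2$. Their limit can be approximated by finite sums of tensors $\chi\otimes\phi'$ with $\chi\in\mathcal C$. By (\ref{maxi}), it remains to treat $F=\chi\otimes\phi$, where $\phi=\Pi_{1/n,\bar k}\phi'$.

\emph{Step 3: vectors in the core.} Put $\phi_{\le j}=\sum_{l\le j}\phi_l$. Summation by parts gives
$$I_k(\chi\otimes\phi)=\chi\otimes\phi_{\le k}+\frac1n\sum_{j<k}A_n^{k-1-j}G_n\chi\otimes\phi_{\le j}.$$
For each $j$, the sequence $k\mapsto\phi_{\le\min(j,k)}$ has seminorm at most $\|\phi'\|$, by (\ref{maxi}) with $A_n$ replaced by $1$. Therefore
$$\limsup_n\|(1-\pi)I(\chi\otimes\phi)\|_\tau\le\Big(\|(1-\pi)\chi\|+T\sup_{s\le T}\|(1-\pi)e^{sG}G\chi\|\Big)\|\phi'\|.$$
The right side tends to $0$ as $\pi$ increases to the identity.
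\end{pf}

\begin{pr}\label{tight}
Assume either (S), or (M) with $\tH=\cH$ finite-dimensional. Then the processes $t\mapsto\rho^n_{[nt]}$ are tight in the Skorokhod space of state-valued paths on $[0,\infty)$.
\end{pr}

\begin{pf} The one-dimensional distributions are tight, by Propositions \ref{array} and \ref{fdd}. Every sequence of stopping times $\tau_n\le nT$ is confined. This follows from Lemma \ref{conf} in the first case, and by taking $\pi=1$ in the second. Lemma \ref{small} is then Aldous' condition \cite{Al}. Together these two properties imply tightness in a Polish state space \cite[Theorems 3.7.2 and 3.8.6]{EK}.
\end{pf}

We can now state the main result.

\begin{thm}\label{main}
Let $(G,L)$ be a conservative Lindblad pair on $\cH\subset\tH$, and let $(V_n,M_n)$ be any sequence of schemes on $\tH$.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item The mean evolutions converge, in the sense of (M).
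\item Every subsequence has a further subsequence, and characteristics $(c,\nu)$, with this property: for all initial states on $\cH$, the discrete trajectories converge in finite-dimensional distributions to the jump-diffusion trajectory with characteristics $(c,\nu)$.
\end{enumerate}
\item If (S) holds, or if (M) holds and $\tH=\cH$ is finite-dimensional, the convergence in 1(b) holds in the Skorokhod topology associated with the trace norm. Under (S), the whole sequence converges as soon as the profiles of the detectors $M_n$ converge.
\item Every jump-diffusion trajectory of $(G,L)$ has a c\`adl\`ag version, and is the limit in this topology of schemes satisfying (S).
\end{enumerate}
\end{thm}

\begin{pf} Propositions \ref{prM}, \ref{array} and \ref{fdd} show that (a) implies (b). The subsequence depends only on the profiles, and so not on the initial state. Conversely, states are bounded, so convergence in law implies convergence of their means in trace norm. All the limits in (b) have mean $\mathcal T_t(\rho)$, which gives (a).

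Assertion 2 follows from Proposition \ref{tight}, and from Proposition \ref{fdd} with $b_n=1$ in case (S).

For assertion 3, take the schemes of Proposition \ref{cayley}. They converge in finite-dimensional distributions by Claim \ref{girs}, and they are tight by Proposition \ref{tight}. The limit $(\rho_t)$ is continuous in probability. Hence every limit point in Skorokhod space is a c\`adl\`ag version of it.
\end{pf}

We end with some consequences and with the limits of the result.

\medskip\noindent\textbf{Finite dimension.} Suppose that $\tH=\cH$ is finite-dimensional and that $\Phi_n=\mathrm{id}+O(1/n)$, with no other assumption. Along subsequences, $n(\Phi_n-\mathrm{id})$ converges. The limit generates a semigroup of channels, so it comes from a Lindblad pair \cite{Li}, and (M) holds. Thus the trajectories are tight, and every limit point solves an equation (\ref{nonlin}). The measure $\nu$ may be infinite, which cannot happen for a fixed observable with finitely many values.

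\medskip\noindent\textbf{A fixed observable.} Assume (S), and let the detector be a fixed finite family of nonzero operators $(P_x)$, with entries $p^x_{ij}$. If $p^x_{00}>0$, the matrix $K(x)$ tends to $o$. By (\ref{gauss}), this outcome contributes a Brownian motion, with
$$C_x=(p^x_{00})^{-1/2}\sum_{j\ge1}p^x_{0j}L_j.$$
If $p^x_{00}=0$, the outcome contributes to $\nu$ an atom at $p^x/s_x$ of mass $s_x=\sum_{j\ge1}w_jp^x_{jj}$. This is a counting process for the map $\rho\mapsto\sum_{i,j\ge1}p^x_{ij}L_j\rho L_i^*$. We recover the theorem of \cite{Pe}, now for every conservative pair.

\medskip\noindent\textbf{Unbounded couplings.} Let $H$ be self-adjoint and let $L$ be closed and densely defined. With two-level probes, take
$$V_n\psi=e^{-\ii H/n}\exp\Big(n^{-1/2}\big(L\otimes|e_1\ra\la e_0|-L^*\otimes|e_0\ra\la e_1|\big)\Big)(\psi\otimes e_0).$$
Then $A_n=e^{-\ii H/n}\cos(|L|/\sqrt n)$. By the spectral theorem, (S) holds whenever the closure $G$ of $-\ii H-\frac12L^*L$ forms a conservative pair with $L$. An example is $r$-photon loss from a cavity, with $L=a^r$ and $H$ any real function of $a^*a$. Bounded photon numbers are preserved, which gives conservativity, and (\ref{dual}) holds as well.

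Since $\tH$ may be larger than $\cH$, assumption (M) also covers singular limits in which a fast subsystem is eliminated, such as those of \cite{BHS}.

\medskip\noindent\textbf{Scope.} Subsequences are unavoidable in assertion 1, because the detectors may alternate. In infinite dimension, (M) alone does not imply Skorokhod convergence. On $\ell^2$, let $\pi$, $\pi'$ and $\pi''$ project onto the first $n$ basis vectors, the next $n$, and the rest. Let $S$ exchange the first two blocks. The four outcomes with Kraus operators
$$\sqrt{1-1/n}\,\pi,\qquad n^{-1/2}S\pi,\qquad S\pi',\qquad\pi''$$
satisfy (M) with $\mathcal T_t=\mathrm{id}$. Yet, at asymptotic rate one, the trajectory visits an orthogonal state for a single step.

We have not treated adaptive detection, nor limit semigroups that are not of minimal Lindblad form \cite{SHW}. Uniqueness for the weak equation (\ref{weak}) is proved only under the hypotheses of Theorem \ref{wp}. Theorem \ref{main} does not use this uniqueness, since it identifies the limit by an explicit formula.

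\end{document}
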